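\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{Slow Surface Reactions and the Reactive Phase\\ of the Ziff--Gulari--Barshad Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Ziff--Gulari--Barshad model for the oxidation of carbon monoxide, without stirring, when reaction is slow compared with adsorption. In this regime the model is close to a voter model, and in $d\ge3$ its rescaled density solves a reaction diffusion equation with an explicit quartic reaction term. From this and a block construction we deduce that, for every $d\ge4$, the nearest neighbor model has a reactive stationary distribution on an interval of adsorption rates. We also find the limiting coverage. It leaves the oxygen poisoned value continuously at one end of the interval and jumps to the CO poisoned value at the other. Coexistence also holds on $\Z^2$ with a suitable set of eight neighbors. For these lattices this solves Problem 5 of Durrett's Wald lecture \cite{D09}. The nearest neighbor problem in $d=2,3$ remains open.
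\end{abstract}

{\footnotesize\noindent AMS subject classifications. Primary 60K35. Secondary 35K57, 82C22.}

\section{Introduction and Statement of Results}

We begin with the model, which is due to Ziff, Gulari and Barshad \cite{ZGB}. Each site of $\Z^d$ is vacant (state 0), holds a CO molecule (state 1), or holds an oxygen atom (state 2). Write $x\sim y$ for nearest neighbors, let $k=2d$, and let $|x|$ be the sup norm. An edge is \emph{discordant} if one end is in state 1 and the other is in state 2. The process $\xi_t\in\{0,1,2\}^{\Z^d}$ has three transitions:
\begin{itemize}
\item each vacant site changes to 1 at rate $p$;
\item each edge with two vacant ends changes to $22$ at rate $q$;
\item each discordant edge changes to $00$ at rate $r$.
\end{itemize}
We call the first two \emph{adsorptions} and the third a \emph{reaction}. The configurations ``all 1'' and ``all 2'' are traps, called the \emph{poisoned} states. We say that \emph{coexistence holds} if there is a translation invariant stationary distribution under which each of the three states a.s.\ occurs infinitely often.

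Suppose that $r$ is much smaller than $p$ and $q$. The two vacancies left by a reaction are then usually refilled before anything else happens nearby. They become $22$ with probability $q/(2p+q)$, and $11$ otherwise. When $q=2p$ the net effect is that one end of the discordant edge, chosen by a fair coin, takes the state of the other. This is a step of the voter model. We therefore choose the time unit and the parameters so that
\begin{equation}\label{param}
r=2,\qquad p=\frac1\eta,\qquad \frac{2p-q}{2p+q}=\theta\eta,\qquad \vep=\sqrt\eta .
\end{equation}
In arbitrary time units $\eta=r/2p$. We let $\eta\to0$, while $\theta$ is fixed or converges to a finite limit. In the second case all limiting objects are computed with the limiting value of $\theta$.

Our main results, Theorems \ref{thm:coex}--\ref{thm:window}, are in Section \ref{ss:main}. The strategy is that of Cox, Durrett and Perkins \cite{CDP} for voter model perturbations. One averages the perturbation over the voter equilibria to obtain a PDE, and transfers the behavior of the PDE to the particle system by a block construction. Their theorems concern two-state systems that flip one site at a time, so they do not apply here, and we prove what we need directly.

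\subsection{Hydrodynamic limit}

Let $d\ge3$. Start coalescing simple random walks from all sites, and put two sites in the same class if their walks meet. Giving each class an independent Bernoulli$(u)$ value produces the equilibrium of the voter model with density $u$; see Section V.1 of \cite{Lig}. We write $\langle\cdot\rangle_u$ for expectation under this law on $\{0,1\}^{\Z^d}$.

Let $\Gamma_n$ be the set of nonbacktracking paths $\gamma=(\gamma_0,\dots,\gamma_n)$ with $\gamma_0=0$, so that $|\Gamma_n|=k(k-1)^{n-1}$. For $\gamma\in\Gamma_3$ put $\kappa(\gamma)=2/3$ if $\gamma_3\sim\gamma_0$, and $\kappa(\gamma)=18/35$ otherwise. For $\zeta\in\{0,1\}^{\Z^d}$ let $D(x,y)=1\{\zeta(x)\ne\zeta(y)\}$, and define
\begin{align}\label{Hdef}
H(\zeta)={}&\theta\sum_{\gamma\in\Gamma_1}D(\gamma_0,\gamma_1)
-\frac37\sum_{\gamma\in\Gamma_2}D(\gamma_0,\gamma_1)(1-\zeta(\gamma_2))\\
&-\sum_{\gamma\in\Gamma_3}\kappa(\gamma)D(\gamma_0,\gamma_1)D(\gamma_2,\gamma_3).\notag
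\end{align}
The first term is the bias of a single refilling. The other two come from reactions that occur next to a vacancy, and these favor oxygen. With $f(u)=\langle H\rangle_u$, the limiting equation is
\begin{equation}\label{pde}
\frac{\partial u}{\partial t}=\Delta u+f(u),\qquad u(0,\cdot)=v .
\end{equation}
Since $f$ is a polynomial with $f(0)=f(1)=0$, each measurable $v:\R^d\to[0,1]$ gives a unique mild solution with values in $[0,1]$.

For a cube $Q\subset\R^d$ let $\rho_i(t,Q)$ be the fraction of sites $x\in\vep^{-1}Q$ with $\xi_{t/\eta}(x)=i$. We allow the short time $h=\eta^{3/4}$ for the initial vacancies to fill.

\begin{thm}\label{thm:hydro}
Let $d\ge3$, and let $u^\eta$ solve \eqref{pde} with initial data $1\{\xi_h(\lfloor y/\vep\rfloor)=1\}$, $y\in\R^d$. For every cube $Q$ and $0<t_0<t_1$, as $\eta\to0$,
\[
E\Bigl|\rho_1(t,Q)-\frac1{|Q|}\int_Qu^\eta(t,y)\,dy\Bigr|+E\rho_0(t,Q)\to0,
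\]
uniformly in $t\in[t_0,t_1]$ and in the initial configuration $\xi_0$.
\end{thm}

For $\gamma\in\Gamma_n$ let $\pi(\gamma)$ be the probability that $\gamma_0,\dots,\gamma_n$ lie in $n+1$ different classes. Let $\pi_n$ be the average of $\pi(\gamma)$ over $\Gamma_n$, and put
\[
b=\frac67k(k-1)\pi_2,\qquad c=4\sum_{\gamma\in\Gamma_3}\kappa(\gamma)\pi(\gamma).
\]

\begin{lem}\label{lem:f}
There is a $\theta_0=\theta_0(d)>0$, given by \eqref{theta0}, such that
\begin{equation}\label{fform}
f(u)=u(1-u)\bigl[s+bu-cu(1-u)\bigr],\qquad s=2k\pi_1(\theta-\theta_0).
\end{equation}
\end{lem}

The term $bu$ favors whichever species is in the majority, and by itself it would make \eqref{pde} bistable. The quartic term can create a stable interior zero. The next inequality says that it is strong enough.

\begin{lem}\label{lem:sign}
If $d\ge4$, then
\begin{equation}\label{crit}
c>\tfrac52\,b .
\end{equation}
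\end{lem}

\subsection{PDE results}

The behavior of \eqref{pde} is governed by the potential $V(u)=\int_0^uf(w)\,dw$.

\begin{lem}\label{lem:V}
Assume \eqref{crit}. There is a $\theta_1\in(\theta_0,\infty)$ such that, for $\theta\ne\theta_1$, $V$ has a unique maximizer on $[0,1]$, namely
\[
u^*(\theta)=\begin{cases}
0,&\theta\le\theta_0,\\[2pt]
\dfrac{c-b-\sqrt{(c-b)^2-4cs}}{2c},&\theta_0<\theta<\theta_1,\\[6pt]
1,&\theta>\theta_1 .
\end{cases}
\]
On $[\theta_0,\theta_1)$ the function $u^*$ is continuous and strictly increasing, and $u^*(\theta_1-)<1/2$.
\end{lem}

The maximizer invades every other state. We need this in the following form, whose proof in Section \ref{sec:pde} uses the subsolutions of Aronson and Weinberger \cite{AW}.

\begin{prop}\label{prop:pde}
Suppose that $V$ has a unique maximizer $u^*$. For each small $\delta>0$ there are $L,T>0$ and an integer $N$ with the following property. Divide $[-L,L)^d$ into cubes of side $L/N$. If the average of $v$ over each of these cubes is within $\delta+1/N$ of $u^*$, then
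\[
|u(t,y)-u^*|\le\delta/2\qquad\text{for }T\le t\le3T,\ |y|\le3L .
\]
\end{prop}

\subsection{Coexistence and coverage}\label{ss:main}

\begin{thm}\label{thm:coex}
Let $d\ge4$, and let $J$ be a compact subinterval of $(\theta_0,\theta_1)$. If $\eta$ is small enough, coexistence holds for every $\theta\in J$.
\end{thm}

So for each sufficiently slow reaction there is coexistence on an interval of values of $q/p$. The interval lies just below 2 and has length of order $r/p$.

Simulations in \cite{ZGB}, for $d=2$ and $r=\infty$, show a reactive phase between the two poisoned phases. Problem 5 of \cite{D09} asks for a proof that there is an interval of adsorption rates with coexistence. Durrett and Swindle \cite{DS} proved poisoning when the adsorption rates are sufficiently unbalanced. They also proved coexistence after adding fast stirring, by the method of Durrett and Neuhauser \cite{DN}. Bramson and Neuhauser \cite{BN} proved coexistence when the oxygen dimer is replaced by a large square polymer. We know of no earlier proof of coexistence, in any dimension, for dimers without stirring. That slow surface reactions lead to voter dynamics is familiar in physics. See Krapivsky \cite{Kr} for the monomer--monomer model, and Evans and Miesch \cite{EM} for the present model with finite $r$.

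The simulations also indicate a continuous transition on the oxygen side and a discontinuous one on the CO side. By Lemma \ref{lem:V}, the next result confirms this picture in the limit of slow reaction.

\begin{thm}\label{thm:cover}
Let $d\ge4$ and $\theta\ne\theta_1$. Let the $\xi_0(x)$ be i.i.d.\ with values in $\{1,2\}$, both values having positive probability. Then
\[
\lim_{\eta\to0}\ \limsup_{t\to\infty}\ \bigl|P(\xi_t(0)=1)-u^*(\theta)\bigr|=0 .
\]
\end{thm}

The block construction uses only a tube of finite width, and so it carries over to the plane.

\begin{thm}\label{thm:plane}
Let $J$ be as in Theorem \ref{thm:coex} for $d=4$. Consider the model on $\Z^2$ in which the neighbors of $x$ are $x\pm e_i$ and $x\pm Ke_i$, $i=1,2$. If $\eta$ is small enough and $K\ge K_0(\eta)$, coexistence holds for every $\theta\in J$.
\end{thm}

Our last result shows that $r/p$ is the right order for the length of the interval. It holds in every dimension and for all $p,q,r>0$.

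\begin{thm}\label{thm:window}
Let $d\ge1$. There is a $C_d$ such that, if $|2p-q|/(2p+q)>C_d\,r/p$, then every translation invariant stationary distribution is a mixture of the two poisoned states.
\end{thm}

These theorems do not settle the nearest neighbor problem on $\Z^2$, and they do not treat $r=\infty$. In $d=3$ the only missing ingredient is the inequality \eqref{crit}. If it holds there, so do Theorems \ref{thm:coex} and \ref{thm:cover}. Also, for $\theta\notin[\theta_0,\theta_1]$, Theorem \ref{thm:cover} gives poisoning only in the limit $\eta\to0$.

The rest of the paper is arranged as follows. Section \ref{sec:dual} constructs the process so that an isolated reaction and its refilling act as a voter arrow, whatever the configuration. This gives a dual with few branchings. In Section \ref{sec:hydro} we credit each vacancy with the material expected to land on it, which removes the fast adsorptions from the equation for the density and proves Theorem \ref{thm:hydro}. Proposition \ref{prop:pde} is proved in Section \ref{sec:pde}, Theorems \ref{thm:coex}--\ref{thm:plane} in Section \ref{sec:exist}, and Theorem \ref{thm:window} in Section \ref{sec:window}. Throughout, $C$ denotes a constant that does not depend on $\eta$.

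\subsection{The shape of the reaction function}

\begin{proof}[Proof of Lemma \ref{lem:f}]
We average \eqref{Hdef} by conditioning on the classes. First, $\langle D(\gamma_0,\gamma_1)\rangle_u=2\pi_1u(1-u)$.

Next let $\gamma\in\Gamma_2$. The term $D(\gamma_0,\gamma_1)(1-\zeta(\gamma_2))$ vanishes unless $\gamma_0$ and $\gamma_1$ are in different classes. Its conditional mean is $u(1-u)$ if $\gamma_2$ shares a class with one of them, and $2u(1-u)^2$ otherwise. Hence its mean is $u(1-u)[\pi_1+(1-2u)\pi(\gamma)]$.

For $\gamma\in\Gamma_3$ let $a_j(\gamma)$ be the probability that the four sites form $j$ classes, with $\gamma_0$ separated from $\gamma_1$ and $\gamma_2$ separated from $\gamma_3$. The conditional mean of $D(\gamma_0,\gamma_1)D(\gamma_2,\gamma_3)$ is $2u(1-u)$, $u(1-u)$ or $4u^2(1-u)^2$ for $j=2,3,4$, and $a_4(\gamma)=\pi(\gamma)$. Adding the three contributions gives \eqref{fform}, with
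\begin{equation}\label{theta0}
2k\pi_1\theta_0=\frac37k(k-1)(\pi_1+\pi_2)+\sum_{\gamma\in\Gamma_3}\kappa(\gamma)\bigl(2a_2(\gamma)+a_3(\gamma)\bigr).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sign}]
We have $c\ge\frac{72}{35}k(k-1)^2\pi_3$ and $\frac52b\le\frac{15}7k(k-1)$. So it is enough to show that
\begin{equation}\label{enough}
(k-1)\pi_3>25/24 .
\end{equation}
Let $g(z)$ be the probability that simple random walk started at $z$ hits 0. It is also the probability that two walks started $z$ apart meet. Let $g_n$ be the average of $g(\gamma_n)$ over $\Gamma_n$, so that $g_1$ is the return probability. Since $g$ is harmonic off the origin,
\[
kg_1=1+(k-1)g_2,\qquad kg_2=g_1+(k-1)g_3 .
\]
In particular $g_3\le g_2\le g_1$. A union bound over the six pairs of sites gives
\[
\pi_3\ge1-3g_1-2g_2-g_3 .
\]
The return probability is $0.193\ldots$ for $d=4$ and $0.135\ldots$ for $d=5$; see \cite{Mon}. It decreases with $d$. Indeed, the Green function at the origin is $\int_0^\infty e^{-t}(Ee^{(t/d)\cos\Theta})^d\,dt$ with $\Theta$ uniform on $[0,2\pi]$, and the integrand decreases with $d$ by Jensen's inequality.

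If $d=4$, then $g_1\le1/5$, $g_2=(8g_1-1)/7\le3/35$ and $g_3=(57g_1-8)/49\le17/245$. So $7\pi_3\ge39/35$. If $d\ge5$, then $(k-1)\pi_3\ge9(1-6\cdot0.14)=1.44$. Both bounds exceed $25/24$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:V}]
Write $V_s$ for $V$. When $s=0$, $f$ is negative on $(0,1-b/c)$ and positive on $(1-b/c,1)$. Also $V_0(1)=b/12-c/30<0$ by \eqref{crit}. So $V_s\le V_0<0$ on $(0,1]$ for $s\le0$, and the maximizer is 0.

For $u<1$ the difference $V_s(1)-V_s(u)$ is strictly increasing in $s$. Let $s_1$ be the supremum of those $s$ for which $\max V_s>V_s(1)$. It is positive because $V_0(0)>V_0(1)$, and it is finite because $f\ge0$ for large $s$. For $s>s_1$ the unique maximizer is 1. For $0<s<s_1$ the maximum is attained in the interior. The only interior local maximum is the smaller root of $s-(c-b)u+cu^2$, and this root is at most $(c-b)/2c<1/2$. Take $\theta_1=\theta_0+s_1/(2k\pi_1)$.
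\end{proof}

\section{Construction and Duality}\label{sec:dual}

\subsection{Construction of $\xi_t$}

Each edge $e=\{x,y\}$ carries a rate 2 Poisson process of \emph{marks}. Each mark has the following independent decorations.
\begin{itemize}
\item An \emph{arrow}, $x\to y$ or $y\to x$ with probability $1/2$ each.
\item A label \emph{exceptional}, present with probability $|\theta|\eta$.
\item Two \emph{packets} of clocks. Let $E_x,E_y,E_{xy}$ be independent exponentials with rates $p,p,q$. Packet 2 has the law of this triple conditioned on $E_{xy}<E_x\wedge E_y$. Packet 1 has its law conditioned on the complementary event.
\end{itemize}
If $e$ is discordant at the time of the mark, both ends become vacant and one packet is started. At a nonexceptional mark we start packet $i$, where $i$ was the state at the tail of the arrow. At an exceptional mark we start packet 1 if $\theta>0$ and packet 2 if $\theta<0$. When $E_x$ expires, $x$ changes to 1 if the vacancy this reaction made at $x$ is still there, and likewise for $y$. When $E_{xy}$ expires, $e$ changes to $22$ if both vacancies are still there.

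Each edge also carries a rate $q$ Poisson process of \emph{links}. At a link, two vacant ends change to $22$, unless the two vacancies were made by the same reaction. Finally each site has a rate $p$ exponential clock, which is used to fill it with a 1 if it is vacant at time 0 and has stayed so.

Given the past, packet 1 is started with probability $(1+\theta\eta)/2=2p/(2p+q)$. This is $P(E_x\wedge E_y<E_{xy})$. So the clocks that are started are independent exponentials, and the process has the required rates. Over a short time interval the lattice splits into finite pieces that do not interact, so the rules define the process uniquely.

The \emph{duration} $S$ of a mark is the largest of the four site clocks in its two packets. It satisfies $P(S>t\eta)\le Ce^{-t}$. A mark on $e$ at time $t$ has \emph{footprint} $e\times[t,t+S]$. Each site $x$ also has an \emph{initial footprint} $\{x\}\times[0,E]$, where $E$ is its initial clock. Footprints do not depend on the configuration, and every vacancy lies in one. The number of marks whose footprints meet a given space-time point is Poisson with mean $O(\eta)$, and $P(E>h)=\exp(-\eta^{-1/4})$. Hence, for a fixed finite set $A$ and $j\le3$,
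\begin{equation}\label{foot}
P(\text{at least $j$ footprints meet }(x+A)\times\{t\})\le C\eta^j\qquad\text{for }t\ge h,\ x\in\Z^d .
\end{equation}

\subsection{The dual}

Two footprints \emph{interfere} if their time intervals overlap and they contain equal or neighboring sites. A mark is \emph{plain} if it is not exceptional and its footprint interferes with no other. The construction was designed to give the following property.
\begin{quote}
At a plain mark both ends of the edge are occupied. At the end of its footprint both are in the state that the tail of the arrow had just before the mark.
\end{quote}

The \emph{lineage} of $(x,t)$ runs backward in time from $x$. Whenever it meets a mark on an edge containing its position, it moves to the tail of the arrow. Lineages are coalescing random walks that jump to each neighbor at rate 1. They are the dual of the voter model defined by the arrows.

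An \emph{influence path} from $(x,t)$ also runs backward in time, and behaves like a lineage at plain marks. In addition it may cross the edge of a nonplain mark at any time in that mark's footprint. It may also cross an edge at a link, if both ends lie in footprints at that time. It makes no other moves.

Suppose that $(x,t)$ lies in no footprint. By the rules and the property above, $\xi_t(x)$ is determined by the values of $\xi_0$ at the ends of the influence paths, together with the marks, links and clocks within distance 3 of these paths.

\subsection{Bounding the range of the dual}

Let $\Lambda_R=\{x\in\Z^d:|\vep x|\le R\}$, and fix $T$. Call $x$ \emph{certified} if $(x,T/\eta)$ lies in no footprint and all influence paths from it stay in $\Lambda_R$. For small $\eta$, whether $x$ is certified is determined by the construction in $\Lambda_{R+1}$. The state of a certified site at time $T/\eta$ is determined by the construction and by $\xi_0$ in $\Lambda_{R+1}$.

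\begin{lem}\label{lem:range}
For each $\lambda>0$ there is a $C_\lambda$, depending on $T$ but not on $R$, such that
\[
\limsup_{\eta\to0}\ \sup_{x\in\Lambda_{R/4}}P(x\text{ is not certified})\le C_\lambda e^{-\lambda R}.
\]
\end{lem}

\begin{proof}
\emph{Step 1. Short times.} There is an integer $M=M(d)$ such that, with probability tending to 1, the following hold in $\Lambda_{2R}\times[0,T/\eta]$.
\begin{itemize}
\item[(a)] All footprints have duration at most $h$.
\item[(b)] No $M$ marks within a time interval of length $5h$ lie on edges whose union is a connected set of sites.
\item[(c)] No influence path moves more than $\eta^{-1/3}$ during $[0,4h]$.
\end{itemize}
The region has volume polynomial in $1/\eta$, so (a) is clear. A connected set as in (b) occurs near a given space-time point with probability $O(h^M)$, so (b) holds if $M$ is large. For (c), note that by (b) a path moves at most $2M$ between consecutive links. So a path violating (c) uses $n\ge\eta^{-1/3}/(4M)$ links at decreasing times, each within distance $2M+1$ of the previous one. From a given site the expected number of such sequences is at most $(Ch/\eta)^n/n!$. Since $h/\eta=\eta^{-1/4}$, this is smaller than any power of $\eta$.

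By (a) and (b), an influence path moves at most $2M$ in any time interval of length $3h$ that lies above time $h$. The same is true of a lineage.

\emph{Step 2. Decomposition of a path.} Assume (a)--(c), and consider an influence path from $(x,T/\eta)$ up to its exit from $\Lambda_R$. Let $m_1$ be the first nonplain mark met by the lineage of $(x,T/\eta)$, and let $t_1$ be its time. If the path enters the footprint of a nonplain mark, then the next mark at its site is nonplain and, by (a), occurs within time $h$. So the path agrees with the lineage down to time $t_1+h$. Its position $y_1$ at time $t_1-2h$ is then within $4M$ of the site at which the lineage meets $m_1$.

Restart from $(y_1,t_1-2h)$ and repeat. This defines $m_i,t_i,y_i$ for $1\le i\le n$, where we keep only those marks with $t_i\ge3h$. Each $m_i$ is either exceptional or interferes with another mark $m_i'$, whose time is within $h$ of $t_i$. The marks $m_i,m_i'$ are all distinct. Being nonplain, none of them is used by the pieces of lineage. By (c), if the path leaves $\Lambda_R$, then the pieces of lineage, placed end to end, move at least $R/(2\vep)-4Mn$.

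\emph{Step 3. Counting.} We bound the expected number of such lists $(m_i,m_i',y_i)_{i\le n}$ by the multivariate Mecke formula (Theorem 4.4 of \cite{LP}). The pieces are lineages for the marks not in the list. They occupy disjoint time intervals, so placed end to end they form a random walk $X$ run for time at most $T/\eta$.

The mark $m_i$ lies on one of $k$ edges at the current site. It is exceptional with probability $|\theta|\eta$, and the mean number of marks that interfere with it is $O(\eta)$. Integrating over $m_i$ and $m_i'$, and summing over $y_i$, therefore contributes at most $C\eta\,dt_i$. So the expected number of lists is at most
\[
\sum_{n\ge0}\frac{(CT)^n}{n!}\,P\Bigl(\sup_{t\le T/\eta}|X_t|\ge\frac R{2\vep}-4Mn\Bigr).
\]
Each coordinate of $X$ satisfies $E\exp(2\lambda\vep X^j_t)\le\exp(8\lambda^2\eta t)$ for small $\eta$. By Doob's inequality the probability above is at most $2d\exp(8\lambda^2T-\lambda R+8\lambda M\vep n)$. Sum over $n$, and use \eqref{foot} for the chance that $(x,T/\eta)$ is in a footprint.
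\end{proof}

\subsection{Local equilibrium}

Put $\zeta_t(x)=1\{\xi_t(x)=1\}$ and $v_t(y)=\zeta_{h+t/\eta}(\lfloor y/\vep\rfloor)$. Let $G_t$ be the heat kernel of $\partial_t=\Delta$ on $\R^d$. Fix $\tau\in(0,1)$, and for $t\ge\tau$ let
\[
U(t,\cdot)=G_\tau*v_{t-\tau}.
\]
If $F$ is a function on configurations, $F_x$ denotes $F$ shifted to $x$.

\begin{lem}\label{lem:loceq}
Let $d\ge3$, and let $F$ depend on finitely many coordinates. Let $\phi\ge0$ be weights on $\Z^d$ with $\sum\phi\le2$ and $\sup\phi=O(\vep^d)$. Then, uniformly in $\xi_0$ and $t\ge\tau$,
\[
E\Bigl|\sum_x\phi(x)\bigl(F_x(\zeta_{h+t/\eta})-\langle F\rangle_{U(t,\vep x)}\bigr)\Bigr|\le C\sqrt\tau+o(1),
\]
where $C$ depends on $F$ but not on $\tau$.
\end{lem}

\begin{proof}
Let $t'=h+(t-\tau)/\eta$. Let $\bar\zeta$ be the state at time $t'+\tau/\eta$ of the voter model that starts from $\zeta_{t'}$ at time $t'$ and uses all the arrows. Those arrows are independent of $\xi_{t'}$.

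Follow the lineage of a site from time $t'+\tau/\eta$ down to time $t'$. By the count in Step 3 above with $n=1$, it meets a nonplain mark with probability at most $C\tau+o(1)$. One of its two endpoints lies in a footprint with probability $O(\eta)$. If neither of these occurs, $\zeta$ and $\bar\zeta$ agree at the site. So we may replace $\zeta_{h+t/\eta}$ by $\bar\zeta$ at a cost of $C\tau+o(1)$.

Now condition on $\xi_{t'}$, and let $|x-x'|\ge\eta^{-1/4}$. Run the lineages of the sites on which $F_x$ and $F_{x'}$ depend for time $\eta^{-1/8}$. By transience, with probability $1-o(1)$ the two groups never meet and there is no coalescence after this time. So, up to an error $o(1)$, the groups have independent partitions into classes, each with its equilibrium law, and the surviving walks continue independently.

By the local central limit theorem, the final position of a survivor from the group at $x$ has a law within $o(1)$ in total variation of $\vep^dG_\tau(\vep\,\cdot-\vep x)$. It therefore finds a 1 with probability $U(t,\vep x)+o(1)$. It follows that
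\[
E\Bigl[\bigl(F_x(\bar\zeta)-\langle F\rangle_{U(t,\vep x)}\bigr)\bigl(F_{x'}(\bar\zeta)-\langle F\rangle_{U(t,\vep x')}\bigr)\Bigr]=o(1),
\]
uniformly in $x$, $x'$ and $\xi_{t'}$. The pairs with $|x-x'|<\eta^{-1/4}$ have total weight $O(\eta^{d/4})$. So the weighted sum for $\bar\zeta$ tends to 0 in $L^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:hydro}}\label{sec:hydro}

\subsection{The value of a cluster of vacancies}

Let $\sigma(x)=1,-1,0$ when $\xi(x)=1,2,0$. A \emph{cluster} is a connected component of the set of vacant sites. Clusters of size one and two are \emph{monomers} and \emph{dimers}. For a finite set $A$ of vacancies, let $w(A)$ be the expected value of $\sum_{x\in A}\sigma(x)$ after $A$ has been filled by adsorptions alone, computed at $q=2p$. Scoring vacancies so as to produce a martingale is in the spirit of Grannan and Swindle \cite{GS}.

Clearly $w=1$ for a monomer and $w=0$ for a dimer. We take $p=1$ and $q=2$, and condition on the first adsorption. This gives
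\begin{align*}
w(\text{path of 3})&=\tfrac17\bigl[2\cdot1+1\cdot3+4\cdot(-1)\bigr]=\tfrac17,\\
w(\text{path of 4})&=\tfrac1{10}\bigl[2\cdot\tfrac87+2\cdot2+4\cdot(-2)+2\cdot0\bigr]=-\tfrac6{35},\\
w(\text{square})&=\tfrac1{12}\bigl[4\cdot\tfrac87+8\cdot(-2)\bigr]=-\tfrac{20}{21}.
\end{align*}
In each bracket the CO terms come first, and each term is a total rate times the resulting value. Since $\Z^d$ is bipartite, these are the only shapes formed by joining a monomer or dimer to a disjoint adjacent edge.

For a monomer or dimer $A$ define
\[
j(A)=2\sum_{e'}\bigl[w(A\cup e')-w(A)\bigr],
\]
where the sum is over the discordant edges $e'$ adjacent to $A$. For a dimer $e=\{x,y\}$ put
\[
j^*(e)=j(e)+j^y(\{x\})+j^x(\{y\}),
\]
where the superscript $y$ means that $j$ is evaluated after a 1 has been placed at $y$.

Let $n_1(e)$ and $n_2(e)$ count the discordant edges that are disjoint from $e$ and are joined to it by exactly one and exactly two lattice edges. Let $n_O(e)$ count the sites outside $e$ that are adjacent to it and are in state 2. Then
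\[
j(e)=-2\bigl[\tfrac6{35}n_1+\tfrac{20}{21}n_2\bigr],\qquad
j^y(\{x\})+j^x(\{y\})=-2\cdot\tfrac67\bigl[n_1+2n_2+n_O\bigr].
\]
The term $n_O$ appears because the new 1 is discordant with its neighbors in state 2. Therefore
\begin{equation}\label{jstar}
4\theta+\tfrac12j^*(e)=4\theta-\tfrac{36}{35}n_1(e)-\tfrac83n_2(e)-\tfrac67n_O(e).
\end{equation}

Now sum \eqref{jstar} over the discordant edges $e$ of a configuration without vacancies. An edge corresponds to two directed paths of length 1. A pair counted by $n_O$ corresponds to one path of length 2. A pair counted by $n_1$ corresponds to one path of length 3 with nonadjacent ends, and a pair counted by $n_2$ to two paths of length 3 with adjacent ends. Comparing with \eqref{Hdef}, we see that the sum is a rearrangement of $2\sum_xH_x(\zeta)$, in which each term is moved a bounded distance.

\subsection{The corrected density}

We define $\chi_x=m_x+\psi_x$ as follows.
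\begin{itemize}
\item If $x$ is occupied, $m_x=\sigma(x)$. If $x$ lies in a cluster of size at most 4, $m_x$ is the expected final value of $\sigma(x)$ under adsorptions alone, with the true $p$ and $q$. Otherwise $m_x=0$.
\item $\psi_x=\eta\,j(\{x\})$ if $\{x\}$ is a monomer, $\psi_x=\eta\,j^*(e)/8$ if $x$ lies in a dimer $e$, and $\psi_x=0$ otherwise.
\end{itemize}
The function $\chi_x$ is bounded, depends on a bounded neighborhood of $x$, and equals $\sigma(x)$ when $x$ is occupied. On a dimer, $m_x=\theta\eta$.

Let $\mathcal L$ be the generator of $\xi_t$. For summable $\phi$ let $\Delta_1\phi(x)=\sum_{y\sim x}(\phi(y)-\phi(x))$ and $\|\nabla\phi\|_1=\sum_{x\sim y}|\phi(x)-\phi(y)|$.

\begin{lem}\label{lem:gen}
Let $\Psi=\sum_x\phi(x)\chi_x$. For all $\xi_0$ and $t\ge h$,
\[
E\Bigl|\mathcal L\Psi(\xi_t)-\sum_x\Delta_1\phi(x)\,\sigma_t(x)-2\eta\sum_x\phi(x)H_x(\zeta_t)\Bigr|
\le C\bigl(\eta^2\|\phi\|_1+\eta\|\nabla\phi\|_1\bigr).
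\]
\end{lem}

\begin{proof}
Write $\mathcal L=\mathcal A+\mathcal R$ for the adsorption and reaction parts. By ``near'' we mean within distance 10. We use three consequences of \eqref{foot}.
\begin{itemize}
\item There is a vacancy near a given site with probability $O(\eta)$.
\item With probability $1-O(\eta^2)$, the vacancies near the site, if any, belong to a single monomer or dimer.
\item The site lies in a cluster of size at least 5 with probability $O(\eta^3)$.
\end{itemize}
So the stated bound absorbs local terms of size $O(\eta|\phi|+|\nabla\phi|)$ on the event that a vacancy is near. It absorbs terms of size $O(|\phi|)$ on the exceptional event in the second item, and terms of size $O(\eta|\nabla\phi|)$ everywhere. We write $\approx$ for equality up to such terms, and $\phi(A)$ for the value of $\phi$ at any one site of a small set $A$.

\emph{Adsorptions.} By definition, $\mathcal Am_x=0$ unless $x$ lies in a cluster of size at least 5. In that case $\mathcal Am_x=O(1/\eta)$, which contributes $O(\eta^2)$ in mean.

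Since $\psi_x=O(\eta)$, we always have $\mathcal A\psi_x=O(1)$, and so we need only consider a monomer or dimer with no other vacancy near it. A monomer $A$ is filled at rate $1/\eta$, which contributes $-\phi(A)j(A)$. A dimer $e=\{x,y\}$ carries the total value $\eta j^*(e)/4$. It is destroyed at rate $2p+q=4/\eta+O(1)$, and it turns into each of its two monomers at rate $1/\eta$. Up to absorbed terms, it contributes
\[
\phi(e)\bigl[-j^*(e)+j^y(\{x\})+j^x(\{y\})\bigr]=-\phi(e)j(e).
\]
Thus, with the sum taken over monomers and dimers,
\begin{equation}\label{Apart}
\mathcal A\Psi\approx-\sum_A\phi(A)j(A).
\end{equation}

\emph{Reactions.} Let $e=\{x,y\}$ be discordant. If no vacancy is near $e$, a reaction on $e$ changes $\Psi$ by exactly
\begin{equation}\label{jump}
-\phi(x)\sigma(x)-\phi(y)\sigma(y)+\eta\bigl(\phi(x)+\phi(y)\bigr)\bigl(\theta+j^*(e)/8\bigr).
\end{equation}
Suppose instead that there is a single monomer or dimer $A$ near $e$. Up to absorbed terms the change is again \eqref{jump}, with the extra term $\phi(A)[w(A\cup e)-w(A)]$ when $e$ is adjacent to $A$. Here we use that $|A\cup e|\le4$ and that $q/p=2+O(\eta)$. Reactions occur at rate 2, so the extra terms add up to $\sum_A\phi(A)j(A)$ and cancel \eqref{Apart}.

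On a discordant edge, twice the first two terms of \eqref{jump} equal $-(\phi(x)-\phi(y))(\sigma(x)-\sigma(y))$. This expression vanishes on the other edges with two occupied ends, and it is absorbed on edges with a vacant end. Its sum over all edges is $\sum_x\Delta_1\phi(x)\sigma(x)$. Twice the last term of \eqref{jump} is $\approx\eta\phi(e)(4\theta+j^*(e)/2)$. By \eqref{jstar} and the remark after it, these terms add up to $\approx2\eta\sum_x\phi(x)H_x(\zeta)$.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{thm:hydro}]
The assertion about $\rho_0$ follows from \eqref{foot}. Write $u=u^\eta$, which has initial data $v_0$. Fix $\tau$, and let $t\in[\tau,t_1]$ and $y\in\R^d$. Below, $o(1)$ terms are uniform in $t,y,\xi_0$ for fixed $\tau$, and $C$ does not depend on $\tau$.

For $0\le a\le t-\tau$ use the test function
\[
\phi_a(x)=\vep^dG_{t-a}(\vep x-y)
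\]
at time $h+a/\eta$. It satisfies $\|\phi_a\|_1=1+o(1)$, $\|\nabla\phi_a\|_1=O(\vep)$ and $\|\eta\,\partial_a\phi_a+\Delta_1\phi_a\|_1=O(\eta\vep)$.

Apply Dynkin's formula to $\sum_x\phi_a(x)\chi_x$ over this time interval, whose length is $O(1/\eta)$. The errors from Lemma \ref{lem:gen} add up to $O(\vep)$. By \eqref{foot}, we may replace both $\chi_x$ and $\sigma(x)$ by $2\zeta(x)-1$ at a cost of $o(1)$. Also by \eqref{foot}, the expected rate of transitions at a site is $O(1)$. So the martingale term has variance $O(\eta^{-1}\vep^d)=O(\vep^{d-2})$. We obtain, with an error that is $o(1)$ in $L^1$,
\[
U(t,y)=G_t*v_0(y)+\int_0^{t-\tau}\sum_x\phi_a(x)H_x(\zeta_{h+a/\eta})\,da+o(1).
\]
For $a\ge\tau$, Lemma \ref{lem:loceq} lets us replace the integrand by $G_{t-a}*f(U(a,\cdot))(y)$, at a cost of $C\sqrt\tau+o(1)$. We compare this with
\[
u(t,y)=G_t*v_0(y)+\int_0^tG_{t-a}*f(u(a,\cdot))(y)\,da .
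\]
Since $f$ is Lipschitz, $\alpha(t)=\sup_yE|U(t,y)-u(t,y)|$ satisfies
\[
\alpha(t)\le C\sqrt\tau+o(1)+C\int_\tau^t\alpha(a)\,da .
\]
Gronwall's inequality gives $\alpha(t)\le C\sqrt\tau+o(1)$.

Finally, apply Lemma \ref{lem:loceq} with $F(\zeta)=\zeta(0)$ and $\phi$ uniform on $\vep^{-1}Q$. Let $\eta\to0$ and then $\tau\to0$. The shift of time by $h$ does not matter, because solutions of \eqref{pde} with values in $[0,1]$ are equicontinuous on $[t_0/2,t_1]\times\R^d$.
\end{proof}

\section{Proof of Proposition \ref{prop:pde}}\label{sec:pde}

We first find $L$ and $T$ such that
\begin{equation}\label{pointwise}
|v-u^*|\le\delta\text{ on }[-L,L]^d\quad\text{implies}\quad|u(t,y)-u^*|\le\delta/4\text{ for }t\ge T,\ |y|\le3L .
\end{equation}
It suffices to prove the lower bound on $u$ when $u^*>0$, since the upper bound is the same statement for $1-u$. Let $\beta=u^*-\delta$. As $u^*$ is the unique maximizer and $f$ is a polynomial, for small $\delta$ we have $f>0$ on $[\beta,u^*)$ and $V<V(\beta)$ on $[0,\beta)$.

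Consider the initial value problem
\[
W''+aW'+f(W)=0,\qquad W(0)=\beta,\quad W'(0)=0 .
\]
When $a=0$ we have $W''(0)<0$ and $(W')^2/2=V(\beta)-V(W)$. So $W$ decreases strictly and reaches 0 at a finite point with nonzero slope. By continuous dependence the same holds for some $a>0$. Set $W=\beta$ on $(-\infty,0]$, and $W=0$ beyond its first zero.

Let $|y|_2$ be the Euclidean norm, and take $R_0=2(d-1)/a$. Then $W(|y|_2-R_0-at/2)$ is a subsolution of \eqref{pde}. Where it is constant this holds because $f(\beta)>0$ and $f(0)=0$. On the decreasing part it holds because $W'\le0$ and $a-(d-1)/|y|_2\ge a/2$. Choose $L$ so that $[-L,L]^d$ contains the support of this function at $t=0$.

By comparison, the solution started from $\beta1_{[-L,L]^d}$ is at least $\beta$ on a ball whose radius tends to infinity. The solution of $z'=f(z)$ with $z(0)=\beta$ tends to $u^*$. A solution of \eqref{pde} that starts at or above $\beta$ on a very large ball stays above $z(t)-\delta/8$ near the center for any fixed length of time. Hence the solution started from $\beta1_{[-L,L]^d}$ is at least $u^*-\delta/4$ on $[-3L,3L]^d$ for all large $t$. One more comparison gives \eqref{pointwise}.

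Now suppose that no $N$ has the property in the proposition, and let $v_N$ be counterexamples. Along a subsequence $v_N$ converges weak-$*$ to some $v$ with $|v-u^*|\le\delta$ a.e.\ on $[-L,L]^d$. The corresponding solutions are equicontinuous on compact subsets of $(0,\infty)\times\R^d$. By Duhamel's formula, any limit of them is the mild solution with initial data $v$. This contradicts \eqref{pointwise}.\qed

\section{Existence of Stationary Distributions}\label{sec:exist}

Let $d\ge4$, and let $\theta(\eta)$ converge to some $\theta\ne\theta_1$. Put $u^*=u^*(\theta)$, fix a small $\delta$, and take $L,T,N$ from Proposition \ref{prop:pde}. We ignore the rounding needed to make $L/(N\vep)$ an integer, which changes lengths by a factor $1+o(1)$.

Call $\xi$ \emph{good} if, for each cube $Q$ of the partition of $[-L,L)^d$, the fraction of sites of $\vep^{-1}Q$ in state 1 is at least $u^*-\delta$, and the fraction in state 2 is at least $1-u^*-\delta$.

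An occupied site keeps its state until time $h$ unless a mark touches it, and this has probability $O(h)$. So if $\xi_0$ is good, then with probability $1-o(1)$ the initial data in Theorem \ref{thm:hydro} satisfy the hypothesis of Proposition \ref{prop:pde}. Consequently, for each cube $Q\subset[-3L,3L]^d$, and uniformly in good $\xi_0$ and $t\in[T,3T]$,
\begin{equation}\label{step}
P\bigl(|\rho_1(t,Q)-u^*|+\rho_0(t,Q)>3\delta/4\bigr)\to0 .
\end{equation}

\begin{lem}\label{lem:block}
Let $\lambda>0$ and $R\ge12L$. If $\eta$ is small enough, then for each good $\xi_0$ there is an event $\mathcal G$ such that:
\begin{itemize}
\item[(i)] $\mathcal G$ depends only on $\xi_0$ in $\Lambda_{R+1}$ and on the construction in $\Lambda_{R+1}\times[0,T/\eta]$;
\item[(ii)] on $\mathcal G$, both translates of $\xi_{T/\eta}$ by $\pm2L\vep^{-1}e_1$ are good;
\item[(iii)] $P(\mathcal G^c)\le C'_\lambda e^{-\lambda R}$, where $C'_\lambda$ does not depend on $R$.
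\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal G$ be the event that the inequalities needed for (ii) hold when only certified sites are counted as 1's or 2's. Then (i) and (ii) hold. If $\mathcal G$ fails, then in one of finitely many cubes either the event in \eqref{step} occurs with $t=T$, or more than a fraction $\delta/4$ of the sites are not certified. Now (iii) follows from \eqref{step}, Lemma \ref{lem:range} and Markov's inequality.
\end{proof}

We compare with oriented percolation on $\{(m,n):n\ge0,\ m+n\text{ even}\}$, as in Section 4 of \cite{D95}. Say that $(m,n)$ is good if $\xi_{nT/\eta}$, viewed from $2mL\vep^{-1}e_1$, is good.

\begin{lem}\label{lem:perc}
Let $\xi_0$ be as in Theorem \ref{thm:cover}. Then
\[
\lim_{\eta\to0}\ \liminf_{n\to\infty}P\bigl((0,2n)\text{ is good}\bigr)=1 .
\]
\end{lem}

\begin{proof}
We use two standard facts.

The first is Theorem 1.3 of \cite{LSS}. Suppose that each variable of a $\{0,1\}$-valued field equals 1 with probability at least $1-\omega$, and is independent of the family of variables outside a neighborhood containing at most $\ell$ sites. Then the field dominates an i.i.d.\ field of density $1-3\omega^{1/\ell}$, provided this number is positive.

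The second concerns independent oriented site percolation whose wet sites at level 0 are i.i.d.\ with positive density. The $\liminf$, as $n\to\infty$, of the probability that $(0,2n)$ is wet tends to 1 as the density of open sites tends to 1. See \cite{D84} and Section 4 of \cite{D95}.

At each time $nT/\eta$ we restart the construction with fresh randomness. Declare a good $(m,n)$ open if the corresponding translate of $\mathcal G$ occurs, and declare all other $(m,n)$ open. If $(m,n)$ is good and open, then $(m\pm1,n+1)$ are good.

Given the past, the sites at level $n$ satisfy the hypothesis of the first fact, with $\omega=C'_\lambda e^{-\lambda R}$ and $\ell=\lceil3R/L\rceil$ for large $R$. As $R\to\infty$ we have $\omega^{1/\ell}\to e^{-\lambda L/3}$. So by choosing first $\lambda$, then $R$, and then $\eta$, we can make the open sites dominate an i.i.d.\ field of density as close to 1 as we wish. The sites $(m,0)$ are good independently of one another, with the same positive probability. The second fact completes the proof.
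\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Every large time can be written as $(2nT+t)/\eta$ with $t\in[T,3T]$. By translation invariance, the probability that the origin is in state 1 at this time is the expected fraction of 1's in any cube. By the Markov property and \eqref{step}, it differs from $u^*$ by at most
\[
\delta+o(1)+P\bigl((0,2n)\text{ is not good}\bigr).
\]
Apply Lemma \ref{lem:perc} and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coex}]
By compactness it is enough to prove coexistence for small $\eta$ along an arbitrary sequence with $\theta(\eta)\to\theta\in J$. Then $0<u^*<1$. We take $\delta<u^*\wedge(1-u^*)$, so that a good configuration contains both species in $\Lambda_L$.

Fix $\eta$ so small that the $\liminf$ in Lemma \ref{lem:perc} is at least $1/2$. Let $\mu$ be a subsequential limit of the Ces\`aro averages of the laws of $\xi_{2nT/\eta}$. It is translation invariant, and by the Feller property it is invariant for the process run for time $2T/\eta$. Averaging its evolution over one such period gives a translation invariant stationary distribution $\nu$.

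Let $\mathcal C$ be the set of configurations with infinitely many 1's and infinitely many 2's. Under a translation invariant law, a state that occurs somewhere a.s.\ occurs infinitely often. Hence $\mu(\mathcal C)\ge1/2$. Started in $\mathcal C$, the process is a.s.\ in $\mathcal C$ at any fixed time, since infinitely many sites of each species are touched by no mark. It follows that $\nu(\mathcal C)\ge1/2$ and that $\nu(\,\cdot\,|\,\mathcal C)$ is stationary.

Under $\nu(\,\cdot\,|\,\mathcal C)$ there are a.s.\ infinitely many vacancies or infinitely many discordant edges. In either case there are a.s.\ infinitely many vacancies at time 1. By stationarity the same is true at time 0.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Take $d=4$, and let $R$ and $\eta$ be as in the preceding proof. The map
\[
(x_1,x_2,x_3,x_4)\mapsto(Kx_1+x_3,\ Kx_2+x_4)
\]
sends the eight neighbors of a point of $\Z^4$ onto the eight neighbors of its image. If $K>2(R+2)/\vep$, it is injective on the tube $\Z\times[-(R+2)/\vep,(R+2)/\vep]^3$. All the events used in Lemma \ref{lem:perc} concern this tube.

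By Lemma \ref{lem:block}(i), the images of these events have the same probabilities in the planar model. They also have the same consequences, because the state of a certified site does not depend on anything outside its box. So the comparison with percolation is unchanged, and the proof of Theorem \ref{thm:coex} applies. The compactness argument also makes $K_0$ uniform over $\theta\in J$.
\end{proof}

\section{Proof of Theorem \ref{thm:window}}\label{sec:window}

We return to general $p,q,r$, and put $\vartheta=(2p-q)/(2p+q)$. Constants depend only on $d$. Let $\nu$ be translation invariant and stationary. Let $\rho$ be the probability that an edge is discordant, averaged over the $d$ directions, and let $\rho_0$ be the probability that a site is vacant. All rates below are expected rates per site.

Vacancies are created at rate $2dr\rho$ and removed at rate at least $p\rho_0$. Hence
\begin{equation}\label{vac}
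\rho_0\le2d\rho\,r/p .
\end{equation}

Let $m_x$ equal $\sigma(x)$ at occupied sites, 1 on monomers, $\vartheta$ on dimers, and 0 on larger clusters. This is a bounded local function. Adsorptions on monomers and dimers leave $\sum m_x$ unchanged in mean. A reaction on an edge with no adjacent vacancy changes it by $2\vartheta$. Two kinds of transition remain, and each changes $\sum m_x$ by at most $C$:
\begin{itemize}
\item[(I)] reactions on edges adjacent to a vacancy;
\item[(II)] adsorptions on clusters of size at least 3.
\end{itemize}
Transitions of type (I) occur at rate at most $Cr\rho_0$. Consider the number of sites lying in clusters of size at least 3. It rises by at most $C$ at a transition of type (I), falls by at least 1 at a transition of type (II), and does not change otherwise. By stationarity and translation invariance, transitions of type (II) therefore also occur at rate at most $Cr\rho_0$.

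Since $\nu(\mathcal Lm_0)=0$, we conclude from \eqref{vac} that
\[
2|\vartheta|\,dr\rho\le Cr\rho_0\le C'r\rho\cdot r/p .
\]
If $|\vartheta|>C_d\,r/p$ with $C_d=C'/2d$, then $\rho=0$, and so $\rho_0=0$ by \eqref{vac}. A configuration with no vacancy and no discordant edge is poisoned.\qed

\end{document}
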